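\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Setvalued dynamics for fractional noise: a short proof]{A short proof that evolution equations with fractional noise generate setvalued random dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garrido-Atienza, Schmalfu\ss{} and Valero proved that the mild solutions of a parabolic equation with continuous drift, Lipschitz diffusion and fractional noise of Hurst parameter in $(1/2,1)$ form a strict multivalued random dynamical system. We give a short proof under the same hypotheses. The integral terms are written as a plain Young integral followed by a fixed linear map, and each of these needs one estimate. A single Arzel\`a--Ascoli argument then yields global existence, compact values, upper semicontinuity and measurability. No fixed point theorem is used.
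\end{abstract}

\maketitle

\section{Introduction}

This note concerns the evolution equation
\begin{equation}\label{P}
du(t)=(Au(t)+F(u(t)))\,dt+G(u(t))\,d\omega(t),\qquad u(0)=x\in V,
\end{equation}
on a Hilbert space $V$. Here $A$ generates a compact analytic semigroup $S$, the drift $F$ is continuous with linear growth, $G$ is Lipschitz, and $\omega$ is H\"older continuous of order $\beta'>1/2$. The case of interest is a path of a fractional Brownian motion with Hurst parameter $H>1/2$.

\medskip

Pathwise solutions of such equations were constructed in \cite{MN} by fractional calculus and in \cite{GLT} by Young integration. For smooth $G$ and arbitrary $x\in V$, uniqueness and the generation of a random dynamical system are treated in \cite{CGGS}. Under the present assumptions uniqueness can fail. Garrido-Atienza, Schmalfu\ss{} and Valero \cite{GSV} showed that the set of all solutions nevertheless defines a strict multivalued random dynamical system, upper semicontinuous and with compact values, over an ergodic shift on a separable space of H\"older paths. This is the result that we reprove, as Theorem \ref{main}. A later version for inclusions \cite{MVZ} is not considered here.

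The proof in \cite{GSV} estimates fractional derivatives of $r\mapsto S(t-r)G(u(r))$. The resulting singular double integrals are bounded separately for an exponentially weighted norm, for spatial regularity, for continuity in $u$ and for continuity in $\omega$. Existence comes from Schauder's theorem and a continuation procedure.

\medskip

Our proof keeps the semigroup out of the noise integral. We write
\[
u=S(\cdot)x+v,\qquad v=L\Big(\int_0^\cdot F(u)\,dr+\int_0^\cdot G(u)\,d\omega\Big),
\]
where $L$ is an explicit linear map that depends only on $A$. One inequality for the inner integral (Lemma \ref{young}) gives both linear growth and continuity, because it contains a power of the supremum norm. One inequality for $L$ (Lemma \ref{linear}) shows that $v$ is more regular than was assumed. This gain gives both the a priori bound and compactness. By allowing a small delay in the compactness statement (Theorem \ref{compact}), we obtain global existence as one special case and upper semicontinuity as another. Finally, both measurability lemmas for the path space in \cite{GSV} follow from the lower semicontinuity of H\"older norms.

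\medskip

The individual devices have earlier sources, and our contribution is their arrangement into a short proof. Viewing the convolution as a linear map on H\"older paths goes back to Gubinelli, Lejay and Tindel \cite{GLT}; see also \cite[Section 7]{Gal}. Lemma \ref{linear} is a version of their linear estimate. The formula for $L$ is the integration by parts behind the pathwise mild solutions of Pronk and Veraar \cite{PV}, which were applied to random dynamics in \cite{KNS}. Young integrals with a singular endpoint are studied in \cite{ALT} and \cite{BFG}. The delay is Tonelli's classical device for Peano's theorem, and absorption on short intervals is customary for Young equations. All these steps are proved below. Beyond textbook analysis we quote only Young's inequality, two facts on fractional Brownian motion that \cite{GSV} also quotes, and a scalar theorem of Z\"ahle. The last serves only to check that our integral is the one in \cite{GSV}.

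\medskip

Section \ref{preli} fixes the assumptions and treats the integral. Section \ref{existence} contains the compactness theorem and the existence of solutions. In Section \ref{MDS} we set up the model of the noise, and in Section \ref{mnds} we deduce the main theorem and recall an example.

\section{Preliminaries}\label{preli}

Our assumptions are those of \cite{GSV}. Let $(V,\|\cdot\|,(\cdot,\cdot))$ be a separable Hilbert space, and let $-A$ be self-adjoint and strictly positive with compact inverse. Let $(e_j)$ be an orthonormal basis of eigenvectors of $-A$, with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$, and write $y_j=(y,e_j)$. For $p>0$ the space $V_p=D((-A)^p)$, normed by $\|(-A)^p\cdot\|$, is compactly embedded in $V$. Expansion in $(e_j)$ shows that $S(t)=e^{tA}$ satisfies
\begin{align}
\|(-A)^pS(t)\|_{L(V)}&\le c_p\,t^{-p}e^{-\lambda_1t/2} &&(p\ge0,\ t>0),\label{S1}\\
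\|S(t)x-S(s)x\|&\le (t-s)^p\|S(s)x\|_{V_p} &&(0\le p\le1,\ 0\le s<t).\label{S2}
\end{align}
The map $F:V\to V$ is continuous with $\|F(y)\|\le c(1+\|y\|)$. The map $G$ is Lipschitz from $V$ into the Hilbert--Schmidt operators on $V$; only the operator norm will be used. We fix exponents
\[
1/2<\beta<\delta<\beta'<1,
\]
of which $\delta$ is auxiliary. Constants $c$ depend only on $A,F,G$ and the exponents, and $c_T$ may also depend on $T$.

For a function $f$ with values in a Banach space, $\|f\|_{\infty,T}$ and $\hn f_{\gamma,T}$ denote its supremum norm and its $\gamma$-H\"older seminorm on $[0,T]$. The space $C^\beta_\beta([0,T])$ consists of the continuous $f$ with
\[
\|f\|_{\beta,\beta,T}:=\|f\|_{\infty,T}+\sup_{0<s<t\le T}s^\beta\,\frac{\|f(t)-f(s)\|}{(t-s)^\beta}<\infty .
\]
When no interval is shown, $C^\gamma$ and $C^\beta_\beta$ are spaces of functions on $\R^+$, with membership and convergence tested on every $[0,T]$. By \eqref{S1} and \eqref{S2} with $p=\beta$,
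\begin{equation}\label{split}
\|S(\cdot)x+v\|_{\beta,\beta,T}\le c\|x\|+2T^\beta\hn v_{\beta,T}\qquad\text{if }v(0)=0 .
\end{equation}
We also use the trivial inequality
\begin{equation}\label{interp}
\|f(t)-f(s)\|\le(2\|f\|_{\infty})^{1-\kappa}\|f(t)-f(s)\|^\kappa,\qquad 0<\kappa<1 .
\end{equation}
It shows that a uniformly convergent sequence that is bounded in a H\"older norm converges in every H\"older norm of smaller exponent.

Young's theorem (\cite{You}; see \cite[Chapter 4]{FH} for Banach spaces) reads as follows. Let $E,E'$ be Banach spaces, $g\in C^\gamma([a,b],L(E,E'))$ and $\omega\in C^{\beta'}([a,b],E)$, with $\gamma+\beta'>1$. Then the Riemann--Stieltjes integral exists and, with seminorms taken on $[a,b]$,
\begin{equation}\label{Y}
\Big\|\int_a^bg\,d\omega-g(a)(\omega(b)-\omega(a))\Big\|\le c\,\hn g_\gamma\hn\omega_{\beta'}(b-a)^{\gamma+\beta'} .
\end{equation}
As a limit of Riemann sums, the integral is bilinear, additive in the interval and compatible with translations of time.

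\begin{lemma}\label{young}
Let $g\in C^\beta_\beta([0,T],L(E,E'))$, $\omega\in C^{\beta'}([0,T],E)$ and $\kappa=1/(2\beta)<1$. Then $\int_0^tg\,d\omega:=\lim_{s\downarrow0}\int_s^tg\,d\omega$ exists, and
\[
\hn{\textstyle\int_0^\cdot g\,d\omega}_{\beta',T}\le c\,\|g\|_{\infty,T}^{1-\kappa}\,\|g\|_{\beta,\beta,T}^{\kappa}\,\hn\omega_{\beta',T}.
\]
\end{lemma}

\begin{proof}
Put $M=\|g\|_{\infty,T}^{1-\kappa}\|g\|_{\beta,\beta,T}^\kappa$. Then $\|g\|_{\infty,T}\le M$, and \eqref{interp} gives $\|g(r)-g(q)\|\le2Mq^{-1/2}(r-q)^{1/2}$ for $0<q<r$. So \eqref{Y} with $\gamma=1/2$ yields
\begin{equation}\label{piece}
\Big\|\int_s^tg\,d\omega\Big\|\le cM\hn\omega_{\beta',T}(t-s)^{\beta'}
\end{equation}
whenever $0<s<t\le2s$. For arbitrary $0<s<t\le T$, the points $t_k=s+2^{-k}(t-s)$ satisfy $t_k\le2t_{k+1}$. Summing \eqref{piece} over the intervals $[t_{k+1},t_k]$ gives a geometric series. Hence \eqref{piece} holds for all $0<s<t\le T$, with a larger $c$. The limit now exists by Cauchy's criterion, and \eqref{piece} extends to $s=0$.
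\end{proof}

If $z=\int_0^\cdot g\,d\omega$ and $\varphi$ is a scalar $C^1$ function, then
\begin{equation}\label{assoc}
\int_0^t\varphi g\,d\omega=\int_0^t\varphi\,dz .
\end{equation}
Indeed, on $[s,t]$ with $s>0$ the two Riemann sums differ by $O(\mathrm{mesh}^{\beta+\beta'-1})$, by \eqref{Y}, and we let $s\downarrow0$.

\medskip

The rest of this section only compares definitions. Fix $1-\beta'<\alpha<\beta$. In \cite{GSV} the $j$-th coordinate of $\int_0^tg\,d\omega$ is defined as $\sum_iZ((ge_i)_j,\omega_i)$. Here $Z(f,w)=-\int_0^tD_+f(r)\,D_-w(r)\,dr$, with
\begin{align*}
D_+f(r)&=\frac1{\Gamma(1-\alpha)}\Big(\frac{f(r)}{r^\alpha}+\alpha\int_0^r\frac{f(r)-f(q)}{(r-q)^{1+\alpha}}\,dq\Big),\\
D_-w(r)&=\frac1{\Gamma(\alpha)}\Big(\frac{w(r)-w(t)}{(t-r)^{1-\alpha}}+(1-\alpha)\int_r^t\frac{w(r)-w(q)}{(q-r)^{2-\alpha}}\,dq\Big).
\end{align*}
Z\"ahle \cite[Theorem 4.2.1]{Z} proved that $Z(f,w)$ is the Riemann--Stieltjes integral $\int_0^tf\,dw$ for scalar $f\in C^\beta([0,t])$ and $w\in C^{\beta'}([0,t])$.

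\begin{lemma}\label{same}
If $h\in C^\beta_\beta([0,t],L(V,\R))$ and $\omega\in C^{\beta'}([0,t],V)$, then $\sum_iZ(he_i,\omega_i)=\int_0^th\,d\omega$.
\end{lemma}

\begin{proof}
For scalar $f\in C^\beta_\beta([0,t])$, the functions $f^\eps=f(\max\{\cdot,\eps\})$ are $\beta$-H\"older, tend uniformly to $f$, and satisfy $\|f^\eps\|_{\beta,\beta,t}\le\|f\|_{\beta,\beta,t}$. Let $\eps\to0$ in $Z(f^\eps,w)=\int_0^tf^\eps dw$. On the right we use Lemma \ref{young}. On the left we use dominated convergence: $D_-w$ is bounded, $r^{-\alpha}$ is integrable, and $q^{-\beta}(r-q)^{\beta-\alpha-1}$ is integrable over $0<q<r<t$. Thus $Z(f,w)=\int_0^tf\,dw$.

The $n$-th partial sum of the series is therefore $\int_0^thP_n\,d\omega$, where $P_n$ is the orthogonal projection onto the span of $e_1,\dots,e_n$. The functions $hP_n$ are bounded in $C^\beta_\beta([0,t])$, and they tend uniformly to $h$ because $h$ has compact range. Lemma \ref{young} applies once more.
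\end{proof}

\section{Existence of solutions}\label{existence}

Let $G_j(y)$ be the functional $\xi\mapsto(G(y)\xi,e_j)$.

\begin{definition}
A mild solution of \eqref{P} on $[0,T]$ is a function $u\in C^\beta_\beta([0,T],V)$ such that
\begin{equation}\label{mild}
u(t)=S(t)x+\int_0^tS(t-r)F(u(r))\,dr+\int_0^tS(t-r)G(u(r))\,d\omega(r),\qquad 0\le t\le T,
\end{equation}
where the last term has the coordinates $\int_0^te^{-\lambda_j(t-r)}G_j(u(r))\,d\omega(r)$. For $\omega\in C^{\beta'}$, the set of functions on $\R^+$ that are mild solutions on every $[0,T]$ is denoted by $\cF(x,\omega)$.
\end{definition}

By Lemma \ref{same}, these are exactly the solutions of \cite{GSV}.

Let $X^\gamma=\{z\in C^\gamma:z(0)=0\}$, with values in $V$. We extend its elements by zero to negative times. Then $\hn z_{\gamma,T}$ is also the H\"older constant of $z$ on $(-\infty,T]$. For $u\in C^\beta_\beta$, $\omega\in C^{\beta'}$ and $z\in X^{\beta'}$ define
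\[
N(u,\omega)(t)=\int_0^tF(u)\,dr+\int_0^tG(u)\,d\omega,\qquad
Lz(t)=\int_0^\infty AS(r)\big(z(t-r)-z(t)\big)\,dr .
\]
By Lemma \ref{young}, $N(u,\omega)\in X^{\beta'}$. Both maps are \emph{causal}: their values up to time $t$ depend only on their arguments up to time $t$. In particular they also act on functions given on a bounded interval $[0,T]$. We measure the regularity of $Lz$ by
\[
\|v\|_{*,T}=\hn v_{\delta,T}+\sup_{t\le T}\|v(t)\|_{V_\delta}.
\]

\begin{lemma}\label{linear}
For $z\in X^{\beta'}$ we have $\|Lz\|_{*,T}\le c\hn z_{\beta',T}$ and $(Lz(t))_j=\int_0^te^{-\lambda_j(t-r)}dz_j(r)$.
\end{lemma}

\begin{proof}
Put $K=\hn z_{\beta',T}$ and fix $r>0$. On $[0,T]$ the function $z(\cdot-r)-z$ is bounded by $Kr^{\beta'}$, and its increment over $[s,t]$ has norm at most
\[
2K\min\{r,t-s\}^{\beta'}\le 2Kr^{\beta'-\delta}(t-s)^\delta .
\]
Use \eqref{S1} with $p=1+\delta$ for the first bound and with $p=1$ for the second. Both terms of $\|Lz\|_{*,T}$ are then at most $cK\int_0^\infty r^{\beta'-\delta-1}e^{-\lambda_1r/2}dr$, and this integral is finite. Moreover
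\[
(Lz(t))_j=z_j(t)-\lambda_j\int_0^te^{-\lambda_j(t-r)}z_j(r)\,dr,
\]
so integration by parts gives the second claim.
\end{proof}

Take coordinates in \eqref{mild} and use \eqref{assoc}. With $z=N(u,\omega)$, equation \eqref{mild} becomes
\begin{equation}\label{coord}
e^{\lambda_jt}u_j(t)=x_j+\int_0^te^{\lambda_jr}\,dz_j(r)\qquad\text{for all }j.
\end{equation}
By Lemma \ref{linear} this is the same as
\begin{equation}\label{fact}
u=S(\cdot)x+LN(u,\omega).
\end{equation}
We therefore set
\[
\cT(v,\omega,x)=LN(S(\cdot)x+v,\omega),\qquad v\in X^\beta .
\]
In view of \eqref{split} and Lemma \ref{linear},
\begin{equation}\label{fix}
\cF(x,\omega)=\{S(\cdot)x+v:\ v\in X^\beta,\ v=\cT(v,\omega,x)\}.
\end{equation}

\begin{corollary}\label{T}
The map $\cT:X^\beta\times C^{\beta'}\times V\to X^\delta$ is continuous, and for $0<t\le T$
\[
\|\cT(v,\omega,x)\|_{*,t}\le c_T(1+\|x\|)(1+\hn\omega_{\beta',T})(1+\hn v_{\beta,t}).
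\]
\end{corollary}

\begin{proof}
Both $\|F(u)\|_{\infty,t}$ and $\|G(u)\|_{\beta,\beta,t}$ are at most $c(1+\|u\|_{\beta,\beta,t})$. Lemma \ref{young} thus gives
\[
\hn{N(u,\omega)}_{\beta',t}\le c\,(T^{1-\beta'}+\hn\omega_{\beta',T})(1+\|u\|_{\beta,\beta,t}).
\]
Now let $u^n\to u$ in $C^\beta_\beta$ and $\omega^n\to\omega$ in $C^{\beta'}$. Since $u([0,T])$ is compact and $F,G$ are continuous, $F(u^n)\to F(u)$ and $G(u^n)\to G(u)$ uniformly on $[0,T]$. Also $\|G(u^n)\|_{\beta,\beta,T}$ is bounded. Lemma \ref{young}, applied to $\int(G(u^n)-G(u))\,d\omega^n$ and to $\int G(u)\,d(\omega^n-\omega)$, shows that $N(u^n,\omega^n)\to N(u,\omega)$ in $X^{\beta'}$. Both claims now follow from \eqref{split} and Lemma \ref{linear}.
\end{proof}

The next theorem is the only compactness argument that we need.

\begin{theorem}\label{compact}
Let $x^n\to x$ in $V$, $\omega^n\to\omega$ in $C^{\beta'}$ and $0\le\eps_n\to0$. Suppose that $v^n\in X^\beta$ satisfy
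\begin{equation}\label{delay}
v^n(t)=\cT(v^n,\omega^n,x^n)(t-\eps_n),\qquad t\ge0 .
\end{equation}
Then a subsequence of $(v^n)$ converges in $X^\beta$ to some $v$ with $v=\cT(v,\omega,x)$.
\end{theorem}

\begin{proof}
Fix $T>0$ and put $m_n(t)=1+\hn{v^n}_{\beta,t}$, with $m_n(0)=1$. A delay does not increase $\|\cdot\|_{*,t}$. So Corollary \ref{T} provides $M$, independent of $n$, such that
\[
\|v^n\|_{*,t}\le M\,m_n(t),\qquad 0<t\le T .
\]
Choose an integer $k$ so large that $h=T/k$ satisfies $Mh^{\delta-\beta}\le1/2$. For $0\le t\le T-h$, splitting $[0,t+h]$ at $t$ gives
\[
m_n(t+h)\le m_n(t)+h^{\delta-\beta}\hn{v^n}_{\delta,t+h}\le m_n(t)+\tfrac12m_n(t+h).
\]
Hence $m_n(t+h)\le2m_n(t)$, and therefore $\|v^n\|_{*,T}\le2^kM$.

On $[0,T]$ the $v^n$ are thus uniformly $\delta$-H\"older. Their values lie in a bounded subset of $V_\delta$, which is relatively compact in $V$. By the Arzel\`a--Ascoli theorem and a diagonal choice over $T\in\mathbb N$, a subsequence converges locally uniformly to some $v$. By \eqref{interp} it converges in $X^\beta$. Along it, $\cT(v^n,\omega^n,x^n)\to\cT(v,\omega,x)$ locally uniformly by Corollary \ref{T}, so we may pass to the limit in \eqref{delay}.
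\end{proof}

\begin{theorem}\label{exist}
The set $\cF(x,\omega)$ is nonempty for all $x\in V$ and $\omega\in C^{\beta'}$.
\end{theorem}

\begin{proof}
Fix $n$, and define $w^0=0$ and $w^{k+1}=\cT(w^k,\omega,x)(\cdot-1/n)$. By causality and induction, $w^{k+1}=w^k$ on $(-\infty,k/n]$. So on each bounded interval the sequence $(w^k)$ is eventually constant. Its limit $v^n\in X^\beta$ solves \eqref{delay} with $\eps_n=1/n$, $\omega^n=\omega$ and $x^n=x$. Apply Theorem \ref{compact} and \eqref{fix}.
\end{proof}

We close the section with the identity behind the cocycle property. Write $\theta_s\omega=\omega(s+\cdot)-\omega(s)$.

\begin{lemma}[Translation and concatenation]\label{glue}
Let $s>0$, $\omega\in C^{\beta'}$, $u:\R^+\to V$ and $\tilde u=u(s+\cdot)$. Then $u\in\cF(x,\omega)$ if and only if $u$ is a mild solution of \eqref{P} on $[0,s]$ and $\tilde u\in\cF(u(s),\theta_s\omega)$.
\end{lemma}

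\begin{proof}
Either condition implies $u\in C^\beta_\beta$ and $\tilde u\in C^\beta$. For the first this is clear. Under the second, \eqref{fact} gives $u(s)\in V_\delta\subset V_\beta$, so $S(\cdot)u(s)\in C^\beta$ by \eqref{S2}. Then \eqref{fact} for $\tilde u$ gives $\tilde u\in C^\beta$, and hence $u\in C^\beta_\beta$.

In both cases, then, $z=N(u,\omega)$ is defined, \eqref{coord} holds on $[0,s]$, and $N(\tilde u,\theta_s\omega)=\theta_sz$ on $\R^+$. Subtract \eqref{coord} at time $s$ from \eqref{coord} at time $s+t$ and divide by $e^{\lambda_js}$. This shows that \eqref{coord} at time $s+t$ is equivalent to
\[
e^{\lambda_jt}\tilde u_j(t)=u_j(s)+\int_0^te^{\lambda_jr}\,d(\theta_sz)_j(r),
\]
which is \eqref{coord} for $\tilde u$.
\end{proof}

Together with Theorem \ref{exist}, the lemma shows that every solution on a bounded interval extends to $\R^+$.

\section{Multivalued non-autonomous and random dynamical systems}\label{MDS}

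A \emph{metric dynamical system} is a probability space $(\Omega,\mathcal A,\mathbb P)$ with a jointly measurable flow $(\theta_t)_{t\in\R}$ that preserves $\mathbb P$. It is \emph{ergodic} if each invariant set in $\mathcal A$ has measure $0$ or $1$.

\begin{definition}
A map $\Phi$ from $\R^+\times\Omega\times V$ to the nonempty closed subsets of $V$ is a \emph{strict multivalued non-autonomous dynamical system} if, for all values of the arguments,
\begin{equation}\label{cocycle}
\Phi(0,\omega,x)=\{x\},\qquad\Phi(t+s,\omega,x)=\bigcup_{y\in\Phi(s,\omega,x)}\Phi(t,\theta_s\omega,y).
\end{equation}
It is a \emph{strict multivalued random dynamical system} if it is also measurable. This means that for every open $O\subset V$
\[
\{(t,\omega,x):\Phi(t,\omega,x)\cap O\ne\emptyset\}\in\cB(\R^+)\otimes\mathcal A\otimes\cB(V).
\]
\end{definition}

A setvalued map $\Phi$ on a metric space is \emph{upper semicontinuous} if $\{y:\Phi(y)\subset O\}$ is open for every open $O$. The following criterion is standard; compare \cite[Lemma 2.5]{CGSV}.

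\begin{lemma}\label{usc}
Let $\Phi$ map a metric space $Y$ to the subsets of $V$. Assume that whenever $y^n\to y$ and $\xi^n\in\Phi(y^n)$, a subsequence of $(\xi^n)$ converges to a point of $\Phi(y)$. Then $\Phi$ has compact values and is upper semicontinuous, and $\{y:\Phi(y)\cap O\neq\emptyset\}\in\cB(Y)$ for every open $O$.
\end{lemma}

\begin{proof}
Taking $y^n=y$ gives compactness. For closed $C\subset V$, the assumption shows that $\{y:\Phi(y)\cap C\ne\emptyset\}$ is closed. Passing to complements gives upper semicontinuity. The last claim holds because $O$ is a countable union of closed sets.
\end{proof}

We turn to the noise. Let $C_0$ be the space of continuous paths $\omega:\R\to V$ with $\omega(0)=0$, under locally uniform convergence. Let $\mathbb P$ be the law on $C_0$ of a two-sided fractional Brownian motion with Hurst parameter $H\in(0,1)$ and trace class covariance operator. Like \cite{GSV}, we start from two known facts:
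\begin{enumerate}
\item[(a)] $(C_0,\cB(C_0),\mathbb P,\theta)$ is an ergodic metric dynamical system \cite{GS,MS};
\item[(b)] for each $\gamma'<H$, almost every path is locally $\gamma'$-H\"older, by Kolmogorov's criterion \cite[Theorem 1.4.1]{Kun}.
\end{enumerate}
Fix $0<\gamma<H$. Let $p_n$ be the norm of $C^\gamma([-n,n],V)$, and let $E_n$ be the closure of $C^\infty([-n,n],V)$ in that space. The path space of \cite{GSV} is
\[
C_0^{0,\gamma}=\{\omega\in C_0:\ \omega|_{[-n,n]}\in E_n\text{ for all }n\},
\]
with the topology of the increasing seminorms $p_n$.

\begin{theorem}\label{noise}
The space $\Omega=C_0^{0,\gamma}$ is Polish, $\Omega\in\cB(C_0)$, and $\cB(\Omega)=\cB(C_0)\cap\Omega$. With $\mathbb P$ and $\theta$ restricted to $\Omega$, the quadruple $(\Omega,\cB(\Omega),\mathbb P,\theta)$ is an ergodic metric dynamical system.
\end{theorem}

\begin{proof}
The smooth functions are separable in the $C^1$ norm, which is stronger than $p_n$. So $E_n$ has a countable dense subset $D_n$, and $\Omega$ is Polish as a closed subspace of $\prod_nE_n$.

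For $\varphi\in E_n$, the map $\omega\mapsto p_n(\omega-\varphi)\in[0,\infty]$ is a supremum of continuous functions on $C_0$. It is thus lower semicontinuous, and the balls $B_n(\varphi,r)=\{\omega\in C_0:p_n(\omega-\varphi)<r\}$ belong to $\cB(C_0)$. Hence
\[
\Omega=\bigcap_{n,k}\bigcup_{\varphi\in D_n}B_n(\varphi,1/k)\in\cB(C_0).
\]
The sets $B_n(\varphi,1/k)\cap\Omega$ with $\varphi\in D_n$ form a countable base of $\Omega$, so $\cB(\Omega)\subset\cB(C_0)\cap\Omega$. The reverse inclusion holds because $\Omega$ embeds continuously in $C_0$.

If $\omega$ is locally $\gamma'$-H\"older with $\gamma'>\gamma$, its mollifications converge to it in every $p_n$, by \eqref{interp}. So $\mathbb P(\Omega)=1$ by (b). Shifting smooth approximations of $\omega$ on $[-m,m]$, where $m\ge n+|t|$, gives smooth approximations of $\theta_t\omega$ on $[-n,n]$. So $\theta_t\Omega=\Omega$ for all $t$. Measurability of the flow, invariance of the measure and ergodicity pass from (a) to any invariant set of full measure with its trace $\sigma$-algebra.
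\end{proof}

\section{The multivalued random dynamical system for \eqref{P}}\label{mnds}

The case of zero delay in Theorem \ref{compact} describes how solutions depend on the data.

\begin{corollary}\label{conv}
Let $x^n\to x$ in $V$, $\omega^n\to\omega$ in $C^{\beta'}$ and $u^n\in\cF(x^n,\omega^n)$. Then a subsequence of $(u^n)$ converges to some $u\in\cF(x,\omega)$ in $C^\beta_\beta([0,T],V)$ for every $T>0$.
\end{corollary}

\begin{proof}
By \eqref{fix}, Theorem \ref{compact} applies to $v^n=u^n-S(\cdot)x^n$ with $\eps_n=0$. If $v$ is the limit it provides, then $u=S(\cdot)x+v\in\cF(x,\omega)$, and \eqref{split} gives the convergence.
\end{proof}

\begin{theorem}\label{main}
Let $A,F,G$ be as in Section \ref{preli}, let $1/2<\beta<\beta'<H<1$, and let $\Omega=C_0^{0,\beta'}$. The map
\[
\Phi(t,\omega,x)=\{u(t):u\in\cF(x,\omega)\}
\]
has nonempty compact values, is upper semicontinuous in $(t,\omega,x)$, and is $\cB(\R^+)\otimes\cB(\Omega)\otimes\cB(V)$ measurable. It is a strict multivalued random dynamical system over the ergodic metric dynamical system $(\Omega,\cB(\Omega),\mathbb P,\theta)$.
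\end{theorem}

\begin{proof}
The base is provided by Theorem \ref{noise}. The values are nonempty by Theorem \ref{exist}, and Lemma \ref{glue} gives \eqref{cocycle}.

Let $(t^n,\omega^n,x^n)\to(t,\omega,x)$ in $Y=\R^+\times\Omega\times V$, and let $\xi^n=u^n(t^n)$ with $u^n\in\cF(x^n,\omega^n)$. By Corollary \ref{conv}, a subsequence of $(u^n)$ converges locally uniformly to some $u\in\cF(x,\omega)$. Along it, $\xi^n\to u(t)\in\Phi(t,\omega,x)$. Lemma \ref{usc} now gives compact values, upper semicontinuity and measurability with respect to $\cB(Y)$. The three factors of $Y$ are separable metric spaces, so $\cB(Y)=\cB(\R^+)\otimes\cB(\Omega)\otimes\cB(V)$.
\end{proof}

We end with the parabolic equation considered in \cite{GSV}.

\begin{example}
Let $A$ be the Dirichlet Laplacian on a bounded smooth domain $D\subset\R^d$, and let $V=L^2(D)$. Put
\[
F(u)=f\circ u,\qquad (G(u)v)(\xi)=\int_Dg(\xi,\eta,u(\eta))\,v(\eta)\,d\eta .
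\]
Assume that $f$ is continuous with linear growth. Assume also that $g$ is measurable, that $g(\cdot,\cdot,0)\in L^2(D\times D)$, and that $g(\xi,\eta,\cdot)$ has Lipschitz constant $\ell(\xi)$ with $\ell\in L^2(D)$. The Hilbert--Schmidt norm of an integral operator is the $L^2$ norm of its kernel. So $G$ is Lipschitz with constant $\|\ell\|$, and Theorem \ref{main} applies.
\end{example}

\end{document}
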